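\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent$\rhd$ \textit{#1}}

\title[Planar shocks in random media]{Existence, roughness and stability of planar viscous shocks in multidimensional random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study viscous scalar conservation laws in a random or quasi-periodic medium filling $\R^N$, $N\ge2$, with disorder of arbitrary strength. We construct a moving shock of finite mean width in every direction allowed by the Rankine-Hugoniot and Lax-Oleinik conditions of the averaged law, provided that this law has no standing shock with the same end states. The shock is unique and attracts front-like solutions. An example shows that the proviso cannot be dropped, so that in several dimensions the classical conditions are not sufficient. For random porosity or adsorption we identify a roughening transition: the front has Gaussian fluctuations of order $t^{1/4}$ if $N=2$ and $\sqrt{\log t}$ if $N=3$, and it is flat if $N\geq 4$. The main tool is a monotone equation satisfied by the arrival times of the front.
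\end{abstract}
\maketitle

\section{Introduction and Main results}

The subject of this article is the propagation of planar shocks for the viscous scalar conservation law
\begin{equation}\label{main}
\p_t M(x,u)+\dv F(u)=\dv\big(D(x,u)\na u\big),\qquad x\in\R^N,\quad N\ge2,
\end{equation}
where $M$ and $D$ are stationary random fields. The matrix $D$ need not be symmetric, and its skew part carries the heterogeneous part of the flux. The equation
\begin{equation}\label{eqA}
\p_tu+\dv A(x,u)=\Delta u
\end{equation}
takes this form for periodic fluxes and for a large class of random ones; see the examples below.

In a homogeneous medium, shock profiles solve an ODE, and their stability has been studied in \cite{FrS,Go,HZ,KO}, among many other works. For periodic fluxes, standing shocks of \eqref{eqA} were constructed by Dalibard \cite{Da} when $N=1$, and by Dalibard and Kang \cite{DK} in the coordinate directions when $N\ge2$. Xin \cite{X1} obtained moving fronts for solute transport in periodic porous media. In one-dimensional random media, Wehr and Xin \cite{WX} showed that Burgers fronts wander like $\sqrt t$, and Dunlap and Ryzhik \cite{DR} described the viscous shocks of the stochastic Burgers equation. We refer to \cite{X2} for a survey.

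We know of no earlier construction of a viscous shock in a medium which is disordered in several unbounded directions. One difficulty, pointed out in \cite{DK} for quasi-periodic problems, is the loss of compactness. Another is that the front need not stay near any hyperplane, so that it cannot be trapped between planar barriers.

Let us describe the setting. The end states are $1$ and $0$. The flux $F$ is smooth on $[0,1]$, with $F(0)=0$ and $F(1)=e_1$; any flux with $F(1)\ne F(0)$ can be normalized in this way. Let $\Omega$ be the set of pairs $\omega=(M,D)$ of smooth functions of $(x,\la)\in\R^N\times[0,1]$ such that
\[
M(x,0)=0,\qquad m:=\p_\la M\ge c_0>0,\qquad D\zeta\cdot\zeta\ge c_0|\zeta|^2,
\]
and whose $C^j$ norms are bounded by fixed constants, for every $j$. It is a compact metric space for locally uniform convergence. We fix a probability $\PP$ on $\Omega$ which is invariant and ergodic under the translations $\tau_y$, $y\in\R^N$. A field is \emph{stationary} if $f(x,\omega)=f(0,\tau_x\omega)$. Nothing more is required of $D$. On $M$ we assume that
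\begin{equation}\label{H}
M\text{ has a finite range of dependence, or is Diophantine quasi-periodic.}
\end{equation}
The first case includes functions independent of $x$. The second means that $M(x,\la)=\mathsf M(\vartheta+\mathsf Ax,\la)$, with $\mathsf M$ smooth, $\vartheta$ uniform on $\mathbb T^d$, and $|\mathsf A^Tn|\ge c|n|^{-\beta}$ for $n\in\mathbb Z^d\setminus\{0\}$. It includes periodic functions. We write
\[
\phi(x):=M(x,1),\qquad w(\la):=\la(1-\la).
\]

A \emph{front} is a solution $U:\R\times\R^N\to(0,1)$ of \eqref{main} with $\p_tU>0$, $U(-\infty,x)=0$, $U(+\infty,x)=1$, and with finite width
\[
W(x):=\int_\R w(U(t,x))\,dt .
\]
Its \emph{arrival times} are defined by $U(T(x,\la),x)=\la$, and $\bar T:=\int_0^1T\,d\la$. A front is \emph{normalized} if $U(0,0)=1/2$. The front seen from the point $y$ is
\[
S_yU(t,x):=U\big(t+T(y,\tfrac12),x+y\big).
\]

\begin{definition}\label{def}
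A random planar shock with slowness $\xi\in\R^N$ is a measurable map $\omega\mapsto U^\omega$, where $U^\omega$ is almost surely a normalized front in the medium $\omega$, such that
\[
U^{\tau_y\omega}=S_yU^\omega\ \text{ a.s. for each }y,\qquad \E W(0)<\infty,\qquad \E\na\bar T(0)=\xi .
\]
\end{definition}

By the ergodic theorem, $T(x,\la)=\xi\cdot x+o(|x|)$ in probability. Thus the shock has normal $\xi/|\xi|$ and speed $1/|\xi|$.

This notion is modelled on the random traveling waves of reaction-diffusion equations, which have been constructed on the line and in cylinders by Shen \cite{Sh}, Nolen and Ryzhik \cite{NR} and Zlato\v s \cite{Z1}. In the whole space, Zlato\v s \cite{Z2} proved that ignition fronts have bounded width in dimensions at most three.

Our first result is the following. We set $g(\la):=\E M(0,\la)-\xi\cdot F(\la)$.

\begin{theo}[Existence and uniqueness]\label{thm:ex}
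Assume \eqref{H}. Let $\xi\in\R^N$, and suppose that for some $\gamma>0$
\begin{subequations}
\begin{align}
&g(1)=0,\label{RH}\\
&g\ge\gamma w\quad\text{on }[0,1],\label{Ol}\\
&\text{for every }\nu\perp e_1,\ \ \nu\cdot F\text{ vanishes identically or changes sign.}\label{NS}
\end{align}
\end{subequations}
Then there is exactly one random planar shock with slowness $\xi$.
\end{theo}

\begin{remark}
Condition \eqref{RH}, that is $\xi_1=\E\phi$, is the Rankine-Hugoniot relation of the averaged law, and \eqref{Ol} combines its Oleinik and Lax conditions. Since only averages are involved, the medium may contain arbitrarily large regions where the jump is not admissible. Both \eqref{RH} and the inequality $g>0$ on $(0,1)$ are necessary (Lemma \ref{lem:nec}).

Condition \eqref{NS} says that the averaged law has no admissible \emph{standing} shock between $1$ and $0$, apart from contact discontinuities. It always holds if $F=f(u)e_1$.
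\end{remark}

The third condition has no one-dimensional counterpart. The next result shows that standing shocks, of the type studied in \cite{Da,DK}, can obstruct moving ones once the medium is random.

\begin{theo}[The classical conditions are not sufficient]\label{thm:non}
There are a smooth stationary process $d:\R\to[1,2]$ with finite range of dependence and a number $\xi_*$ with the following property. The equation
\begin{equation}\label{counter}
\p_tu+\p_1(u^2)+\p_2(u^2-u)=\p_1^2u+\p_2\big(d(x_2)\p_2u\big)
\end{equation}
satisfies \eqref{H}, \eqref{RH} and \eqref{Ol} for all $\xi=(1,\xi_2)$ with $\xi_2>-1$, but it has no random planar shock with slowness $\xi$ when $\xi_2>\xi_*$.
\end{theo}

We next determine how far the front deviates from a plane. Write $x=(x_1,x')$ and $\|x\|:=|x_1|^{1/2}+|x'|$. Let $\mathfrak h$ be the centered Gaussian field on $\R^2$ with stationary increments and
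\begin{equation}\label{EW}
\E\,\mathfrak h(s,y)^2=\frac1{2\pi}\int_\R\frac{1-e^{-q^2|s|}\cos qy}{q^2}\,dq .
\end{equation}
It is the equilibrium solution of the Edwards-Wilkinson equation \cite{EW}, $\p_s\mathfrak h=\p_y^2\mathfrak h+{}$white noise, pinned at the origin.

\begin{theo}[Roughening transition]\label{thm:rough}
Let $D=I$ and $F=f(u)e_1$. Assume that $M$ has a finite range of dependence, that $\sigma^2:=\int\operatorname{Cov}(\phi(0),\phi(x))\,dx>0$, and that $\xi$ satisfies \eqref{RH}-\eqref{Ol}. For the shock of Theorem \ref{thm:ex}, set $\Theta(x):=T(x,\frac12)-\xi\cdot x$.
\begin{itemize}
\item If $N=2$, then $L^{-1/4}\Theta(Ls,\sqrt L\,y)\to\sigma\,\mathfrak h(s,y)$ as $L\to\infty$, in the sense of finite-dimensional distributions.
\item If $N=3$, then $\Theta(x)/\sqrt{\log\|x\|}$ converges in law, as $|x|\to\infty$, to a centered Gaussian variable of variance $\sigma^2/2\pi$.
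\item If $N\ge4$, then $(\Theta(x))_{x\in\R^N}$ is tight, and there are measurable functions $s$ and $\mathcal U$ such that
\begin{equation}\label{hull}
U^\omega(t-s(\omega),x)=\mathcal U(t-\xi\cdot x,\tau_x\omega).
\end{equation}
\end{itemize}
In particular, the shock has the form \eqref{hull} of a pulsating front if and only if $N\ge4$.
\end{theo}

We return to the general equation \eqref{main}. An initial datum $u_{\rm in}:\R^N\to[0,1]$, possibly random, is called \emph{front-like} if the following holds for some deterministic $R_0$: its $C^3$ norm is at most $R_0$; it equals $1$ for $x\cdot\xi\le-R_0$ and $0$ for $x\cdot\xi\ge R_0$; and the law of $(\omega,u_{\rm in})$ is invariant under translations orthogonal to $\xi$. It need not be monotone or close to the shock. For convenience it is prescribed at time $t=-1$. We put $x_r:=r\xi/|\xi|^2$.

\begin{theo}[Stability]\label{thm:stab}
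Under the hypotheses of Theorem \ref{thm:ex}, let $u$ solve \eqref{main} with a front-like datum. Then for every $R>0$,
\begin{equation}\label{stab1}
\lim_{L\to\infty}\frac1L\int_0^L\E\Big[\inf_{s\in\R}\ \sup_{0\le t\le L,\ |y-x_r|\le R}|u(t,y)-U^\omega(t+s,y)|\Big]dr=0 .
\end{equation}
Moreover, as $L\to\infty$,
\begin{equation}\label{stab2}
\frac1L\int_0^L\!\!\int_\R\E\, w(u(t,x_r))\,dr\,dt\to\E W(0),\qquad
\int_\R\E|u(L,x_r)-\one_{r<L}|\,dr=o(\sqrt L).
\end{equation}
\end{theo}

\begin{remark}
$\bullet$ The last estimate shows that the wandering of order $\sqrt t$ found in dimension one never occurs here, whatever $D$ is. We obtain the exact order of the fluctuations only in the setting of Theorem \ref{thm:rough}.

$\bullet$ Our shocks move, so the existence theorem of \cite{DK} is not a special case of Theorem \ref{thm:ex}. Also, the equilibria between the end states are built into the form of \eqref{main}. We do not solve the cell problem for a general non-periodic flux $A$.
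\end{remark}

Here are three families of examples.

(a) Let $A(x,\la)=F(\la)+\dv_xH(x,\la)$, where $H$ is a stationary ergodic skew matrix, bounded with all its derivatives, and $(\dv_xH)_j=\sum_i\p_iH_{ij}$. Then \eqref{eqA} is \eqref{main} with $M=\la$ and $D=I-\p_\la H$. This covers $A=V(x)f(u)$, the model flux of \cite{DK}, for any ergodic incompressible flow $V$ with mean $e_1$ and such a stream matrix. No mixing or arithmetic condition is needed. If $f(0)=0$, $f(1)=1$ and $f''>0$, there is a shock in every direction $\nu$ with $\nu_1>0$.

(b) Let $A$ be smooth and periodic. Let $v(x,p)$ be the increasing family of periodic steady states of \eqref{eqA}, and $\bar A$ the homogenized flux, as in \cite{DK}. The field $A(x,v)-\na_xv$ is divergence free, so it equals $\bar A(p)+\dv_xH(x,p)$ with $H$ periodic and skew. Taking $p$ as the unknown turns \eqref{eqA} into \eqref{main} with $M=v$, $F=\bar A$ and $D=\p_pv\,I-\p_pH$, up to normalization.

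(c) Theorem \ref{thm:rough} applies to the Burgers equation with random porosity, $\phi(x)\p_tu+\p_1(u^2)=\Delta u$. It also applies to solute transport with a random adsorption coefficient $\kappa>0$, for instance $M=u+\kappa(x)u/(1+u)$ and $F=ue_1$; see \cite{BZ} for one-dimensional models of this type. Again all directions with $\nu_1>0$ are admissible.

\medskip
The proofs rest on the fact that $T(x,\la)$ solves a monotone equation. This is a viscous and heterogeneous counterpart of Brenier's $L^2$ formulation of scalar conservation laws \cite{Br}. The equation is degenerate and only $L^1$ bounds are available. We exploit it through a parabolic $L^1$ version of the div-curl lemma of stochastic homogenization \cite{JKO}, and through a coupling in the spirit of Funaki and Spohn \cite{FuS}. The use of the dissipation in Kato's inequality to order solutions is borrowed from \cite{DK,DGR}.

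We use the notation $F^\circ(\la):=F(\la)-\la e_1$, so that $|F^\circ|\le Cw$. A bar denotes the integral over $\la\in(0,1)$. For functions of $(x,\la)$, the operators $\na$ and $\dv$ act on $x$ only.

Theorem \ref{thm:ex} is proved in section \ref{sec:ex}. Section \ref{sec:prop} contains the necessary conditions and the proofs of Theorems \ref{thm:non} and \ref{thm:rough}, and section \ref{sec:stab} that of Theorem \ref{thm:stab}. Two lemmas on stationary fields are proved in the appendices.

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

We obtain the shock as the large time limit of a solution of the Cauchy problem, observed from a random point. Compactness yields only a limit in law. The main task is to show that this limit is a function of the medium and has the right slowness. We begin with some general facts about fronts, which already give uniqueness.

Let $u$ be a solution with values in $(0,1)$, defined for $t>-1$. By the interior estimates of \cite{LSU}, its derivatives are bounded for $t\ge-1/2$. Hence $u$ and $1-u$ are positive solutions of a linear uniformly parabolic equation with smooth bounded coefficients. The Harnack and Schauder inequalities bound each of them near $(t,x)$, together with its derivatives, by its value at $(t+1,y)$. Recall also that $|\na v(0)|^2\le Cv(0)\|v\|_{C^2(B_1)}$ if $v\ge0$. We obtain, for every space-time multi-index $\alpha\ne0$,
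\begin{equation}\label{harnack}
\Big(w(u)+|\p^\alpha u|+\frac{|\na u|^2}{w(u)}\Big)(t,x)\le C_\alpha\, w(u(t+1,y)),\qquad t\ge0,\ |x-y|\le1 .
\end{equation}
For a front this holds at all times. In particular $W(x)\le CW(y)$ if $|x-y|\le 1$.

For a front, the change of variables $\la=U(t,x)$ gives $dt=\p_\la T\,d\la$ and $\na U=-\na T/\p_\la T$. Set $n:=D\na T\cdot\na T/\p_\la T$. From \eqref{harnack} and $\iint|T(x,\la)-T(x,\la')|\,d\la\, d\la'=2W(x)$, we get
\begin{equation}\label{int}
\int_0^1\Big(|T-\bar T|+|\na T|+w\,\p_\la T+\frac nw\Big)d\la\le CW .
\end{equation}
Multiplying \eqref{main} by $\rho(U)$, with $\rho\in C^1([0,1])$, and integrating in time yields
\begin{equation}\label{weakT}
\int_0^1\rho\,(m-F'\cdot\na T)\,d\la+\dv\int_0^1\rho\, D\na T\,d\la+\int_0^1\rho'n\,d\la=0 .
\end{equation}
Thus $F'\cdot\na T-\dv(D\na T)+\p_\la n=m$, which we write as
\begin{equation}\label{eqT}
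\begin{gathered}
\p_1T-\dv J_T+\p_\la K_T=m,\\
J_T:=D\na T+F^\circ\p_\la T,\qquad K_T:=n+F^\circ\cdot\na T .
\end{gathered}
\end{equation}

In the next lemma, proved in Appendix \ref{app:dc}, stationarity refers to an arbitrary measure-preserving action of $\R^N$ on a probability space, with invariant $\sigma$-field $\mathcal I$. For a stationary field $f(x,\la)$ we write $[f]:=\E(\bar f(0)\,|\,\mathcal I)$. This is the limit of the spatial averages of $\bar f$.

\begin{lemma}\label{lem:dc}
Let $Z$ be a smooth random function on $\R^N\times(0,1)$, integrable in $\la$, such that
\[
\p_1Z-\dv J+\p_\la K=0
\]
in the sense of distributions. Assume that $Z-\bar Z$, $\na Z$, $J$, $K$ are stationary and that
\[
\E\int_0^1\big(|Z-\bar Z|+|\na Z|+|J|+|K|/w\big)\,d\la<\infty .
\]
Set $Q:=J\cdot\na Z-K\p_\la Z$. If $\E\int_0^1|Q|\,d\la<\infty$, then $[Q]=[J]\cdot[\na Z]$. If $Q\ge0$, then $[Q]\le[J]\cdot[\na Z]$.
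\end{lemma}

By an \emph{invariant front} we mean a random pair $(\omega,U)$ such that $\omega$ has law $\PP$, $U$ is a normalized front in the medium $\omega$, $\E W(0)<\infty$, and the law of the pair is invariant under all the maps $(\tau_y,S_y)$. Here $U$ need not be a function of $\omega$.

\begin{lemma}\label{lem:pair}
Let $(\omega,U)$ and $(\omega,U')$ be invariant fronts such that the law of $(\omega,U,U')$ is invariant. Then
\[
\big([J_T]-[J_{T'}]\big)\cdot\big([\na T]-[\na T']\big)\ge0\quad\text{a.s.}
\]
If equality holds almost surely, then $U=U'$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{int} and \eqref{eqT}, Lemma \ref{lem:dc} applies to $Z=T-T'$, $J=J_T-J_{T'}$, $K=K_T-K_{T'}$. The terms containing $F^\circ$ cancel in $Q$. With $q=\p_\la T$ and $q'=\p_\la T'$, we find
\[
Q=D\na Z\cdot\na Z-(n-n')(q-q')
=qq'\,D\Big(\frac{\na T}q-\frac{\na T'}{q'}\Big)\cdot\Big(\frac{\na T}q-\frac{\na T'}{q'}\Big)\ge0 .
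\]
This gives the inequality. In case of equality, $\na T/q=\na T'/q'$ everywhere. Then $s(t):=T'(x,U(t,x))$ does not depend on $x$, and $U(t,\cdot)=U'(s(t),\cdot)$. Since both functions solve \eqref{main} and $\p_tU'>0$, we have $\dot s=1$. Finally $s(0)=0$ by normalization.
\end{proof}

For a random planar shock, $[\na T]=\xi$ by ergodicity. Hence Lemma \ref{lem:pair} proves the uniqueness part of Theorem \ref{thm:ex}.

\subsection{Construction of approximate solutions}
Let $u$ be the classical solution of \eqref{main} issued from a front-like datum, for instance a smooth step in the variable $x\cdot\xi$. Comparison with exponentials gives
\begin{equation}\label{tail}
|u(t,x)-\one_{x\cdot\xi<0}|\le Ce^{Ct-|x\cdot\xi|},
\end{equation}
and by \eqref{harnack} the derivatives of $u$ obey the same bound for $t\ge0$.

For $L\ge1$, let $\PP_L$ be the product of the underlying probability with the measure $dr/L$ on $\R$, and let $\E_L$ be the associated integral. Under $\PP_L$, fields are evaluated at $x=x_r$. We set
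\[
\mean f:=\E_L\int_0^Lf(t,x)\,dt,\qquad W_L(x):=\int_0^Lw(u(t,x))\,dt ,
\]
and we abbreviate $w(u)$ to $w$. A field is \emph{tangentially stationary} if its joint law with $(\omega,u)$ is invariant under translations orthogonal to $\xi$. For such a vector field $X$,
\[
\E\dv X(x_r)=\frac d{dr}\E\,\xi\cdot X(x_r).
\]
Thus a divergence contributes to $\mean\cdot$ only through the limits of $X$ as $r\to\pm\infty$, which we read from \eqref{tail}.

We shall compare $u$ with a sharp front $\one_{t>\theta_\eps(x)}$. Define
\[
P_s:=e^{s(\Delta-\p_1)},\qquad\cR_\eps:=\int_0^\infty e^{-\eps s}P_s\,ds,\qquad\chi_\eps:=\cR_\eps(\phi-\E\phi),\qquad\theta_\eps:=\xi\cdot x+\chi_\eps .
\]
For $\eps>0$ the field $\chi_\eps$ is stationary and bounded with its derivatives. By \eqref{RH},
\begin{equation}\label{theta}
\p_1\theta_\eps=\phi+\Delta\chi_\eps-\eps\chi_\eps .
\end{equation}
The following lemma, proved in Appendix \ref{app:ref}, converts the averaged condition \eqref{Ol} into a pointwise one, up to a divergence. It is the only place in this section where \eqref{H} is used.

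\begin{lemma}\label{lem:ref}
As $\eps\to0$, we have $\eps\E\chi_\eps^2\to0$, and $\chi_\eps(x)-\chi_\eps(0)$ converges in $L^2(\PP)$ to a smooth function $\chi_0(x)$. Its derivatives are stationary, centered and square integrable, and \eqref{theta} holds for $\eps=0$.

For $\eps\in[0,1]$ there are stationary fields $G_\eps(x,\la)$ and $\Psi_\eps(x,\la)$, smooth in $\la\in[0,1]$, with $\Psi_\eps$ locally Lipschitz, such that
\begin{equation}\label{decomp}
M-\la\phi-\na\theta_\eps\cdot F^\circ=G_\eps+w\dv\Psi_\eps,\qquad\tfrac\gamma2w\le G_\eps\le Cw .
\end{equation}
There is a stationary $1$-Lipschitz field $\Lambda(x)\ge1$, with finite moments of all orders, which bounds $|\na\chi_\eps|+|\Psi_\eps|+|\p_\la\Psi_\eps|$ for all $\eps$ and $\la$. At $x=0$, the fields $\na\chi_\eps$, $G_\eps$, $\Psi_\eps$, $\p_\la\Psi_\eps$ converge in probability, uniformly in $\la$, to their values at $\eps=0$.
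\end{lemma}

From now on $\eps=1/L$. We introduce the vector field
\[
b_\eps:=D^T\na\theta_\eps+\na\chi_\eps-\p_\la(w\Psi_\eps),\qquad|b_\eps|\le C\Lambda,
\]
and the energy
\[
\cE_L(t):=\int_\R\E\,\mathsf e(t,x_r)\,dr,\qquad\mathsf e:=(t-\theta_\eps)_+\phi-(t-\theta_\eps)M(x,u).
\]
The density $\mathsf e$ is comparable to $|t-\theta_\eps|\,|u-\one_{t>\theta_\eps}|$.

\subsection{Properties of approximate solutions}

\begin{lemma}\label{lem:prop}
The following statements hold, with constants independent of $L$.
\begin{enumerate}
\item Entropy bound: $\mean{|\na u|^2w^{-3/2}}\le C$.
\item Weighted bound: let $\delta\in(0,1)$, and let $\kappa(x)\ge0$ and $h(x)\ge\kappa(x)^6$ be tangentially stationary, with $|\na h|\le\delta^6$ and $\sup_r\E h(x_r)<\infty$. Then
\[
\mean{\kappa|\na u|}\le C\delta\,(1+\mean w)+C\delta^{-5}\min\Big(\sup_r\E h(x_r),\ \E_Lh\Big).
\]
\item Width and energy: $\mean w\le C$, and
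\begin{gather}
\lim_{L\to\infty}\Big(\frac{\cE_L(L)}L+\mean{G_\eps(x,u)+b_\eps(x,u)\cdot\na u}+\E|\na\chi_\eps|^2\Big)=0,\label{energy}\\
\int_\R\E|u(L,x_r)-\one_{r<L}|\,dr\le C\big(\cE_L(L)+\E\chi_\eps^2\big)^{1/2}\le C\sqrt L.\label{position}
\end{gather}
\item Asymptotic monotonicity: for every $\delta>0$,
\[
\lim_{L\to\infty}\PP_L\Big(\sup_{0\le t\le t'\le L}\big(u(t,x)-u(t',x)\big)>\delta\Big)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a smooth function $\eta$, put $M_\eta:=\int_0^\la\eta'm$ and $F_\eta:=\int_0^\la\eta'F'$. Then
\begin{equation}\label{entropy}
\p_tM_\eta(x,u)+\dv\big(F_\eta(u)-\eta'(u)D\na u\big)=-\eta''(u)D\na u\cdot\na u .
\end{equation}
Take $\eta=-\sqrt{\la+\delta}-\sqrt{1-\la+\delta}$. Uniformly in $\delta$, the flux $F_\eta$ is bounded and $M_\eta$ is $\frac12$-H\"older in $\la$. By \eqref{tail},
\[
\mean{\eta''(u)|\na u|^2}\le C+C\,\E_L|u(L,x)-u(0,x)|^{1/2}\le C .
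\]
Now let $\delta\to0$.

\smallskip
(2) This is where \eqref{NS} enters. Every nonzero function $v$ in the span of $F_2,\dots,F_N$ takes a positive value, so $\int_0^1e^v$ attains its minimum on this span. At a minimizer, $\int_0^1e^vF_j=0$ for $j\ge2$. Choose $\eta$ with $\eta''=e^v$ and $\eta'(1)=\int_0^1e^vF_1$. Then
\[
F_\eta(1)=\eta'(1)e_1-\int_0^1\eta''F=0,\qquad\text{so that }|F_\eta|\le Cw .
\]
Multiply \eqref{entropy} by $h$ and average. We have $|u(L,x_r)-u(0,x_r)|\le C\min(1,e^{CL-|r|})$, and $\mean{|\na u|}\le\mean w+C$ by (1). Therefore
\[
\mean{h|\na u|^2}\le C\min\Big(\sup_r\E h(x_r),\E_Lh\Big)+C\delta^6(1+\mean w).
\]
The claim follows from (1) and from two applications of Young's inequality:
\[
\kappa|\na u|\le\delta w+\frac{\kappa^2|\na u|^2}{\delta w}\le\delta w+\delta\frac{|\na u|^2}{w^{3/2}}+\delta^{-5}\kappa^6|\na u|^2 .
\]

When $\kappa$ is stationary we shall take $h(x)=\sup_y(\kappa(y)^6-\delta^6|x-y|)$. If $\kappa_z$ is the supremum of $\kappa$ on $z+[0,1]^N$, then $h(0)$ is at most the sum of $\kappa_z^6$ over those $z\in\mathbb Z^N$ for which $\kappa_z^6\ge\delta^6(|z|-\sqrt N)$. Hence
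\begin{equation}\label{major}
\E h\le C_\delta\,\E\big(\kappa_0^6+\kappa_0^{6+6N}\big).
\end{equation}

\smallskip
(3) We drop the index $\eps$, and set $z=t-\theta$ and $\mathsf I=\one_{z>0}$. By \eqref{main},
\[
\p_t\mathsf e=\phi\,\mathsf I-M+\dv\big(z(F-D\na u)\big)+\na\theta\cdot(F-D\na u).
\]
We insert \eqref{theta}, \eqref{decomp}, and the identities $\mathsf I\,\p_1\theta=-\p_1z_+$ and
\[
(w\dv\Psi)(x,u)=\dv\big((w\Psi)(x,u)\big)-\p_\la(w\Psi)(x,u)\cdot\na u .
\]
This gives
\begin{align*}
\p_t\mathsf e={}&\dv\big(z(F-D\na u)-z_+e_1-w\Psi\big)-G\\
&-\big(D^T\na\theta-\p_\la(w\Psi)\big)\cdot\na u+(u-\mathsf I)(\Delta\chi-\eps\chi).
\end{align*}
Integrate over $(0,t)$ and over $r$, take expectations, and integrate the term in $\Delta\chi$ by parts. We have $\na\int_0^t\mathsf I=-\one_{0<\theta<t}\na\theta$. Since $\theta(x_r)=r+\chi(x_r)$ and $\chi$ is stationary,
\[
\int_\R\E\big(\one_{0<\theta<t}\na\chi\cdot\na\theta\big)(x_r)\,dr=t\,\E(\na\chi\cdot\na\theta)=t\,\E|\na\chi|^2 .
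\]
We arrive at
\begin{equation}\label{en2}
\cE_L(t)+\int_0^t\!\!\int_\R\E(G+b\cdot\na u)+t\,\E|\na\chi|^2=\cE_L(0)-\eps\int_0^t\!\!\int_\R\E\,\chi(u-\mathsf I).
\end{equation}

By \eqref{tail}, $\cE_L(0)\le C(1+\E\chi^2)=o(L)$. For a stationary field $f$ and $A>0$,
\[
|f||u-\mathsf I|\le A^{-1}|z||u-\mathsf I|+|f|\one_{|z|<A|f|}.
\]
The expectation of the last term has integral $2A\,\E f^2$ in $r$. Optimizing in $A$,
\begin{equation}\label{CS}
\int_\R\E|f||u-\mathsf I|\,dr\le C\big(\cE_L(t)\,\E f^2\big)^{1/2}.
\end{equation}
Let $Y:=\sup_{0\le t\le L}\cE_L(t)/L$. By \eqref{CS} with $f=\chi$, the right-hand side of \eqref{en2} is $o(L)(1+\sqrt Y)$ for $t\le L$. Using $G\ge\gamma w/2$, then (2) and \eqref{major} with $\kappa=\Lambda$, we obtain
\[
Y+\mean w\le C(1+\sqrt Y)+C\mean{\Lambda|\na u|}\le C\sqrt Y+C\delta\mean w+C_\delta .
\]
Both $Y$ and $\mean w$ are finite by \eqref{tail}. Taking $\delta$ small, we see that $Y$, $\mean w$ and $\mean{\Lambda|\na u|}$ are bounded. Now \eqref{en2} gives \eqref{energy}. Finally \eqref{position} follows from \eqref{CS} with $f=1$, because $\int\E|\one_{\theta<L}-\one_{r<L}|\,dr=\E|\chi|$.

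\smallskip
(4) We use Kato's inequality twice. First, it shows that
\[
\int_\R\E\big(M(x_r,u(t,x_r))-M(x_r,u(t+s,x_r))\big)_+dr
\]
is nonincreasing in $t$. For $s\ge1$ its value at $t=0$ is at most $C\sqrt s$, by \eqref{tail} and \eqref{position}. Hence
\[
\E_L\int_0^{2L}\big(u(t,x)-u(t+s,x)\big)_+dt\le C\sqrt s .
\]
Second, $v=\p_tu$ solves $\p_t(mv)+\dv(\beta v-D\na v)=0$, with $\beta=F'(u)-\p_\la D\,\na u$. Therefore
\[
\mu:=-\p_t(mv_+)-\dv(\beta v_+-D\na v_+)
\]
is a nonnegative measure. Testing against translates of a bump function in $x$ and averaging, we get $\E_L\,\mu\big((0,\infty)\times B_R(x)\big)\le C_R/L$. We also know from (3) that $\E_LW_{2L}\le C$.

Suppose that, for some $\delta>0$, the event in (4) has measure larger than $\delta$ along a sequence $L\to\infty$. Fix $A$ and $s$ large, and let $R_L\to\infty$ slowly. By Markov's inequality, the event contains a point at which $|r|\ge\delta L/8$ and
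\[
W_{2L}(x)\le A,\quad\int_0^{2L}\!\big(u(t,x)-u(t+s,x)\big)_+dt\le\frac s2,\quad\mu\big((0,\infty)\times B_{R_L}(x)\big)\le\frac1{R_L}.
\]
There, $u(\cdot,x)$ decreases by $\delta$, while it spends a time at most $CA/\delta$ in $[\delta/3,1-\delta/3]$. So $\p_tu(t_L,x)\le-c\delta^2/A$ at some time $t_L\le L$, and $t_L\to\infty$ by \eqref{tail}.

Move $(t_L,x)$ to the origin and extract a limit. We obtain an entire solution $U$, in some medium, with $\p_tU(0,0)<0$ and with $\mu=0$. Thus $(\p_tU)_+$ is a bounded nonnegative solution of a linear parabolic equation, and it vanishes at the origin. By the strong maximum principle and forward uniqueness, it vanishes identically. The function $U(\cdot,0)$ is then nonincreasing and nonconstant, with $\int w(U(t,0))\,dt\le A$, so it goes from $1$ to $0$. Consequently $\int(U(t,0)-U(t+s,0))\,dt=s$. By Fatou's lemma this integral is at most $s/2$, which is a contradiction.
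\end{proof}

\subsection{Passing to the limit as $L\to\infty$}\label{sec:lim}$ $

\step{First step: Normalization and convergence in law.}

The restriction of $\PP_L$ to $0<r<L$ is a probability. Under it, $u(0,x)\to0$ and $u(L,x)\to1$ in probability, by \eqref{tail} and \eqref{position}. Let $t_x$ be the first time in $[0,L]$ at which $u(t,x)=1/2$, or $L$ if there is none. By Harnack's inequality and the bound on $\p_tu$, both $t_x$ and $L-t_x$ tend to infinity in probability. Set
\[
\omega_L:=\tau_x\omega,\qquad u_L(t,y):=u\big((t_x+t)_+,x+y\big).
\]
These variables take values in compact metric spaces. From any sequence $L\to\infty$ we extract a subsequence along which they converge in law. By Skorokhod's theorem we may assume that $(\omega_L,u_L,t_x,L-t_x)$ converges almost surely to $(\omega_\infty,U,\infty,\infty)$. The convergence of $u_L$ is locally uniform, with all derivatives.

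The limit $U$ is an entire solution in the medium $\omega_\infty$, with $U(0,0)=1/2$, and $\E W(0)<\infty$ by Fatou's lemma. For fixed $y$, replacing the point $x$ by $x+y$ changes the law of the translated pair $(\omega,u)$ by $O(1/L)$ in total variation. Hence Lemma \ref{lem:prop} (4) also holds at $x+y$, and $U$ is nondecreasing in time. Since $W(0)<\infty$, the function $U(\cdot,0)$ goes from $0$ to $1$. By Harnack's inequality and the strong maximum principle, $U$ is a front.

Lemma \ref{lem:prop} (4) at $x+y$ now implies that $t_{x+y}-t_x\to T(y,\frac12)$ in probability. The same total variation bound then shows that $(\tau_y\omega_\infty,S_yU)$ has the law of $(\omega_\infty,U)$. Thus $(\omega_\infty,U)$ is an invariant front.

All the variables $\omega_L$ have law $\PP$. By Lusin's theorem, for every measurable map $f$ from $\Omega$ to a separable metric space,
\begin{equation}\label{lusin}
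f(\omega_L)\to f(\omega_\infty)\quad\text{in probability.}
\end{equation}

\step{Second step: Uniform integrability of the gradient.}

Let $O_A$ be the set where $r\notin(0,L)$ or $|t-t_x|>A$. We claim that
\begin{equation}\label{UI}
\lim_{A\to\infty}\limsup_{L\to\infty}\mean{\one_{O_A}\Lambda|\na u|}=0 .
\end{equation}
We remove three small contributions in turn.
\begin{itemize}
\item By Lemma \ref{lem:prop} (2) and \eqref{major}, $\mean{\one_{\Lambda>A_1}\Lambda|\na u|}\to0$ as $A_1\to\infty$, uniformly in $L$.
\item Apply Lemma \ref{lem:prop} (2) to $\kappa=\one_{W_L>A_2}$ and $h=(1-\delta^6\operatorname{dist}(\cdot,\{W_L>A_2\}))_+$. If $h(x)>0$ and $L$ is large, iterating \eqref{harnack} gives $W_{2L}(x)\ge c_\delta A_2$. Hence $\E_Lh\le C_\delta/A_2$, and $\mean{\one_{W_L>A_2}|\na u|}\le C\delta+C_\delta/A_2$.
\item By Lemma \ref{lem:prop} (1), (3) and the Cauchy-Schwarz inequality, $\mean{\one_{w\le\alpha}|\na u|}\le C\alpha^{1/4}$.
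\end{itemize}
On the remaining set, the time integral of $\Lambda|\na u|$ is at most $CA_1A_2/\alpha$. It is therefore enough to show that the event
\[
\{\,w(u(t,x))>\alpha\text{ for some }t\in[0,L]\text{ belonging to }O_A\,\}
\]
has small $\PP_L$-measure for $A$ and $L$ large. This follows from Lemma \ref{lem:prop} (4). Indeed, $u(0,x)\to1$ in measure on $\{r<0\}$, and $u(L,x)\to0$ in measure on $\{r>L\}$ by \eqref{position}. On $\{0<r<L\}$, $u(t_x\pm A,x)$ converges to $U(\pm A,0)$, which is close to $1$ or $0$. This proves \eqref{UI}.

Outside $O_A$ we pass to the limit using Lemma \ref{lem:ref}, \eqref{lusin} and the bound $|b_\eps|\le C\Lambda$, the law of $\Lambda$ being fixed. Since $\mean{\na u}=-\xi$ exactly, and $\na\bar T=-\int\na U\,dt$, we first obtain
\begin{equation}\label{slope}
\E\na\bar T(0)=\xi .
\end{equation}
Fatou's lemma gives $\E\,\Lambda\int|\na U|\,dt<\infty$. Applying it also to $G_\eps\ge0$ in \eqref{energy}, we get
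\begin{equation}\label{limen}
\limsup_{L\to\infty}\frac{\cE_L(L)}L+\Pi\le0,
\end{equation}
where
\[
\Pi:=\E\int_\R\big(G_0(0,U)+b_0(0,U)\cdot\na U\big)(t,0)\,dt+\E|\na\chi_0|^2 .
\]

\step{Third step: The quantity $\Pi$ is a covariance.}

Let $Z:=T-\theta_0$. By \eqref{decomp},
\[
m-\phi=\p_\la(G_0+F^\circ\cdot\na\theta_0)+\dv\p_\la(w\Psi_0).
\]
Subtracting \eqref{theta} from \eqref{eqT}, we find $\p_1Z-\dv J+\p_\la K=0$ with
\[
J:=J_T-\na\chi_0+\p_\la(w\Psi_0),\qquad K:=n+F^\circ\cdot\na Z-G_0 .
\]
In $Q=J\cdot\na Z-K\p_\la Z$ the terms which are quadratic in $T$ cancel, and
\[
Q=G_0\,\p_\la T-b_0\cdot\na T+\big(\na\chi_0-\p_\la(w\Psi_0)\big)\cdot\na\theta_0 .
\]
By the second step $Q$ is integrable, and $\E\bar Q=\Pi$. The other hypotheses of Lemma \ref{lem:dc} follow from \eqref{int} and Lemma \ref{lem:ref}. Since $\PP$ is ergodic, $[\na\chi_0]=0$. With $a:=[J_T]$ and $\zeta:=[\na T]-\xi$, the lemma gives $[Q]=a\cdot\zeta$. Thus $a\cdot\zeta$ is integrable, and \eqref{slope}-\eqref{limen} read
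\[
\E\zeta=0,\qquad\E(a\cdot\zeta)=\Pi\le0 .
\]

\step{Fourth step: Conclusion.}

Let $U'$ be a copy of $U$ which is conditionally independent of $U$ given $\omega_\infty$. The law of the triple is invariant. For any bounded function $\psi$, the variable $\E(\psi(a,\zeta)\,|\,\omega_\infty)$ is translation invariant, hence constant. It follows that $(a,\zeta)$ and $(a',\zeta')$ are independent, and
\[
\E\,(a-a')\cdot(\zeta-\zeta')=2\E(a\cdot\zeta)-2\E a\cdot\E\zeta=2\Pi\le0 .
\]
By Lemma \ref{lem:pair}, $\Pi=0$ and $U=U'$ almost surely. Hence the conditional law of $U$ given $\omega_\infty$ is a Dirac mass, that is, $U=U^{\omega_\infty}$ for a measurable map $\omega\mapsto U^\omega$. The invariance of the law means that $U^{\tau_y\omega}=S_yU^\omega$ almost surely. In view of \eqref{slope}, this map is a random planar shock with slowness $\xi$. Theorem \ref{thm:ex} is proved.

\section{Properties of random planar shocks}\label{sec:prop}

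We start with the necessity of the Rankine-Hugoniot and Oleinik conditions.

\begin{lemma}\label{lem:nec}
If a random planar shock with slowness $\xi$ exists, then $g(1)=0$ and $g>0$ on $(0,1)$.
\end{lemma}

\begin{proof}
An integrable derivative of an integrable stationary field has mean zero. Applying this to $\int\rho F'(T-\bar T)\,d\la$ and to $\int\rho D\na T\,d\la$ in \eqref{weakT}, we get
\[
\int_0^1\rho g'\,d\la+\int_0^1\rho'\,\E n(0,\la)\,d\la=0\qquad\text{for all }\rho\in C^1([0,1]).
\]
Thus $g(1)=0$ and $g=\E n(0,\cdot)$ almost everywhere. By Fatou's lemma, $g(\la)\ge\E n(0,\la)\ge0$ for every $\la\in(0,1)$. If $g(\la)=0$, then $\na T(\cdot,\la)\equiv0$. Since $\bar T-T(\cdot,\la)$ is stationary and bounded by $W/w(\la)$, this forces $\xi=0$. That contradicts $\xi_1=\E\phi>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}
Let $\rho\ge0$ be smooth and supported in $(-1,1)$, with $\sum_j\rho(\cdot-j)=1$. Take
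\[
d(y):=2-\sum_{j\in\mathbb Z}\beta_j\,\rho(y-j-\vartheta),
\]
where $\vartheta$ is uniform on $[0,1]$ and the $\beta_j$ are Bernoulli variables with a small parameter $p>0$, all independent. For \eqref{counter} we have $g=(1+\xi_2)w$, which proves the first assertion.

Set $\eta(y):=\int_0^y1/d$ and $V(s):=1/(1+e^{-s})$. The functions $V(c-\eta(x_2))$, $c\in\R$, are standing shocks of \eqref{counter}. We shall see that they limit the transverse flux which a moving front can carry.

Suppose that $U$ is a random planar shock with $\xi_2>1$. Translations along $e_1$ fix the medium, so $S_{he_1}U=U$ for all $h$. Hence $\p_1T$ is constant, and equal to $1$ by ergodicity. Thus $U=U(z,y)$ with $z=t-x_1$ and $y=x_2$. Writing $w$ for $w(U)$,
\[
\p_z(w-\p_zU)=\p_y(w+d\,\p_yU).
\]
Define
\[
\Phi(z,y):=-\int_{-\infty}^z(w+d\,\p_yU)\,dz',\qquad s(z,y):=\eta(y)+\log\frac U{1-U}.
\]
Then
\begin{equation}\label{stream}
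\p_z\Phi=-d\,w\,\p_ys,\qquad\p_y\Phi=\p_zU-w=w(\p_zs-1).
\end{equation}
By \eqref{harnack}, locally uniformly in $y$, $\Phi$ tends to $0$ as $z\to-\infty$, and as $z\to+\infty$ it tends to
\begin{equation}\label{flux}
a:=d\,\p_y\bar T-W=\bar J_T\cdot e_2 .
\end{equation}
This quantity does not depend on $y$, so it is deterministic. The function $V(z-\eta(y))$ is another random planar shock, with slowness $(1,\E d^{-1})$ and with $a=0$. Since $\xi_2>\E d^{-1}$, Lemma \ref{lem:pair} shows that $a>0$ for $U$.

\step{First step: $0\le\Phi\le a$.}

By \eqref{stream}, $\p_z(\p_z\Phi/dw)+\p_y(\p_y\Phi/w)=0$. Consider the continuous stationary process $\mu(y):=\sup_z(-\Phi(z,y))\ge0$. The maximum principle in a strip gives $\mu(y)\le\max(\mu(y_0),\mu(y_1))$ for $y_0<y<y_1$. By ergodicity, $\mu$ is therefore constant. If this constant were positive, $-\Phi$ would attain its supremum over $\R^2$, and would be constant. This is impossible, so $\Phi\ge0$. The same argument applies to $a-\Phi$.

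\step{Second step: The constraint imposed by standing shocks.}

Each level set $\{s=c\}$ is a graph over $y\in\R$, on which $U$ equals $V_c(y):=V(c-\eta(y))$. Along this graph,
\[
\frac{d\Phi}{dy}=w(\p_zs-1)+d\,w\,\frac{(\p_ys)^2}{\p_zs}\ \ge\ -w=-d\,|V_c'| .
\]
At a point where $U=\la$, we have $\Phi=\int_0^\la J_T\cdot e_2\,d\la'$. The field $J_T$ is stationary and integrable, and $V_c$ tends to $0$ and $1$ at a deterministic rate. So along the graph, $\Phi$ tends in $L^1(\PP)$ to $0$ as $y\to+\infty$ and to $a$ as $y\to-\infty$. We integrate the inequality for rational $c$ and use continuity. Almost surely,
\[
\Phi\le2U,\qquad a-\Phi\le2(1-U),\qquad a\le\int_\R d\,|V_c'|\,dy\quad\text{for all }c .
\]
There are arbitrarily long intervals on which $d=1$. Centering $V_c$ in such intervals gives $a\le1$. Together with the first step, this yields $|aU-\Phi|\le4w$.

\step{Third step: A bound on the width.}

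The stationary process $B(y):=\int_\R(aU-\Phi)\,dz$ satisfies $|B|\le4W$. By \eqref{stream} and \eqref{flux},
\begin{equation}\label{Bprime}
B'=-a\,\p_y\bar T-1+W=W\Big(1-\frac ad\Big)-1-\frac{a^2}d\ \ge\ \frac W2\one_{d=2}-2 .
\end{equation}
Since $\E B'=0$ and $\PP(d(0)=2)>1/4$ for $p$ small, the event $W(0)\le16$ has positive probability. Hence the component $I$ of $\{W>16\}$ containing $0$ is bounded or empty. Integrating \eqref{Bprime} over $I$ gives
\[
|I\cap\{d=2\}|\le|I|/4+16 .
\]
If $n\le|I|<n+1$ with $n\ge64$, then at least $n/4$ of the variables $\beta_j$, $|j|\le n+3$, are equal to $1$. This has probability at most $2^{2n+7}p^{n/4}$. On the other hand $W(0)\le16\,C^{|I|+1}$ by \eqref{harnack}, where $C$ depends neither on $p$ nor on $\xi_2$. For a fixed small $p$, it follows that $\E W(0)\le C_1$, with $C_1$ independent of $\xi_2$. By \eqref{flux},
\[
\xi_2=\E\frac{a+W}d\le1+C_1=:\xi_* .
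\]
This proves Theorem \ref{thm:non}.

\subsection{Proof of Theorem \ref{thm:rough}}$ $

\step{First step: Reduction to the linear field $\chi_0$.}

We show that there is a finite random variable $Y$ such that, for each $x$,
\begin{equation}\label{cobound}
\Theta(x)=\chi_0(x)+Y(\tau_x\omega)-Y(\omega)\quad\text{a.s.}
\end{equation}
Let $\Sigma:=\int_\R(f(U)-U)\,dt$. This field is stationary, and by \eqref{harnack} it is integrable together with its derivatives. Taking $\rho=1$ in \eqref{weakT} gives $\p_1(\bar T-\Sigma)-\Delta\bar T=\phi$. (For linear $f$ this is the classical equation for the mean arrival time of a solute.) Thus $\psi:=\bar T-\Sigma-\theta_0$ has a stationary centered gradient, and
\[
(\p_1-\Delta)\psi=\Delta\Sigma .
\]
Put $\psi_\eps:=\cR_\eps\Delta\Sigma$. For fixed $x$, the increment $\delta_x\psi:=\psi(\cdot+x)-\psi$ is stationary, integrable and centered. By the mean ergodic theorem,
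\[
\delta_x\psi_\eps=\delta_x\psi-\eps\cR_\eps\delta_x\psi\longrightarrow\delta_x\psi\quad\text{in }L^1(\PP).
\]
Since $T(\cdot,\frac12)-\bar T+\Sigma$ is stationary, \eqref{cobound} follows once we know that $\psi_\eps(0)$ converges in probability.

In the integral defining $\cR_\eps\Delta\Sigma$, the part $s\le1$ converges in $L^1$. The rest is $\Gamma_\eps*\Sigma$, where $p_s$ is the heat kernel and
\[
\Gamma_\eps=\sum_{j\ge0}\Gamma^j,\qquad\Gamma^j(x):=\int_{4^j}^{4^{j+1}}e^{-\eps s}\Delta p_s(x-se_1)\,ds .
\]
The kernel $\Gamma_\eps$ is integrable. Its Fourier transform is bounded by $|k|^2/\big|\eps+ik_1+|k|^2\big|\le1$, and converges pointwise as $\eps\to0$. Moreover, uniformly in $\eps$,
\[
\int\|x\|\,|\Gamma^j|\le C2^j,\qquad\int|\na_{x'}\Gamma^j|\le C2^{-j},\qquad\int|\p_1\Gamma^j|\le C4^{-j}.
\]
For the last bound, note that $\p_1=\Delta-\p_s$ on $\Delta p_s(x-se_1)$, and integrate by parts in $s$. Therefore
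\[
\int_{\|x\|>2\|h\|}|\Gamma_\eps(x-h)-\Gamma_\eps(x)|\,dx\le C\sum_j\min\Big(\frac{\|h\|}{2^j},\frac{2^j}{\|h\|}\Big)\le C .
\]
An $L^2$-bounded convolution operator satisfying this condition is of weak type $(1,1)$, by the Calder\'on-Zygmund theorem for the metric $\|x-y\|$ \cite[Chapter I]{St}. We transfer this bound as in \cite{Ca}: apply it to $v\one_{B_{2R}}$ with $v$ stationary, average over $B_R$, and let $R\to\infty$. The result is
\[
\PP\big(|\Gamma_\eps*v(0)|>\alpha\big)\le C\,\E|v(0)|/\alpha,
\]
uniformly in $\eps$. For bounded $v$, the variable $\Gamma_\eps*v(0)$ converges in $L^2$ by the spectral theorem. By density, $\Gamma_\eps*\Sigma(0)$ converges in probability. This proves \eqref{cobound}.

\step{Second step: Asymptotics of $\chi_0$.}

Let $\hat C$ be the Fourier transform of the covariance of $\phi$. It is a Schwartz function with $\hat C(0)=\sigma^2$, and
\begin{equation}\label{var}
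\E\chi_0(x)^2=\frac2{(2\pi)^N}\int_{\R^N}\frac{1-\cos k\cdot x}{k_1^2+|k|^4}\,\hat C(k)\,dk .
\end{equation}
We shall use the identity
\begin{equation}\label{k1}
\int_\R\frac{1-\cos k\cdot x}{k_1^2+|k'|^4}\,dk_1=\pi\,\frac{1-e^{-|k'|^2|x_1|}\cos k'\cdot x'}{|k'|^2}.
\end{equation}

If $N\ge4$, then $(k_1^2+|k|^4)^{-1}$ is locally integrable, so $\chi_\eps$ converges in $L^2(\PP)$ to a stationary field. By \eqref{cobound}, $\Theta(x)=s(\tau_x\omega)-s(\omega)$ for some finite random variable $s$. This gives tightness, and \eqref{hull} with $\mathcal U(z,\omega):=U^\omega(z-s(\omega),0)$.

If $N=2$, rescale $(k_1,k_2)$ by $(L^{-1},L^{-1/2})$ in \eqref{var}. By dominated convergence and \eqref{k1}, $L^{-1/2}\E\chi_0(Ls,\sqrt Ly)^2$ tends to $\sigma^2$ times the right-hand side of \eqref{EW}. Covariances converge as well, since the increments are stationary.

If $N=3$, the region where $|k_1|>\delta$ or $|k'|>\delta$ contributes $O_\delta(1)$ to \eqref{var}. In its complement we may replace $\hat C$ by $\sigma^2$ and $|k|^4$ by $|k'|^4$, with a relative error $O(\delta)$. We then extend the integral to $k_1\in\R$, at a cost $O_\delta(1)$. The integral of \eqref{k1} over $|k'|\le\delta$ is $2\pi^2\log\|x\|+O_\delta(1)$. Hence $\E\chi_0(x)^2\sim\frac{\sigma^2}{2\pi}\log\|x\|$.

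It remains to prove that the limits are Gaussian. A fixed linear combination $X$ of the increments of $\chi_\eps$ under consideration has the form $\int\mathcal K\,(\phi-\E\phi)$. Let $\kappa_z$ be the integral of $|\mathcal K|$ over $z+[0,1]^N$. By finite range of dependence, the $j$-th cumulant of $X$ is bounded by $C_j\sum_z\kappa_z^j$. We have $\kappa_z\le C$, because $\int_0^\infty p_s(x-se_1)\,ds$ is uniformly locally integrable. Treating $s\le1$ separately and using Plancherel's identity, $\sum\kappa_z^2$ is bounded by a constant plus a sum of integrals \eqref{var} in which $\hat C$ is replaced by $Ce^{-2|k|^2}$. These bounds are uniform in $\eps$. Hence all cumulants are $O(\sqrt L)$ if $N=2$, and $O(\log\|x\|)$ if $N=3$. After normalization, those of order $j\ge3$ tend to zero.

By \eqref{cobound}, $\Theta-\chi_0$ is tight, so $\Theta$ has the same limits. Finally, \eqref{hull} implies that $\Theta$ is tight, and therefore it fails for $N\le3$. Theorem \ref{thm:rough} is proved.

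\section{Stability of random planar shocks}\label{sec:stab}

We prove Theorem \ref{thm:stab}. The construction of section \ref{sec:ex} applies to every front-like datum, and to a subsequence of every sequence $L\to\infty$. By uniqueness it always produces the same shock. So it is enough to prove \eqref{stab1} and \eqref{stab2} along the subsequence of paragraph \ref{sec:lim}, whose notation we keep.

\step{First step: Convergence of the profile.}

We claim that
\[
\sup_{0\le t\le L,\ |y|\le R}|u(t,x+y)-U(t-t_x,y)|\to0\quad\text{in probability.}
\]
Since gradients are bounded, it suffices to treat a fixed $y$. The convergence is uniform for $|t-t_x|\le A$. For $A$ large, $U(-A,y)$ and $1-U(A,y)$ are small, and Lemma \ref{lem:prop} (4) at $x+y$ controls all the other times. This proves the claim.

By \eqref{lusin}, $U^{\omega_L}\to U^{\omega_\infty}=U$ in probability, locally uniformly. As these functions increase from $0$ to $1$, the convergence is uniform on $\R\times B_R$. So we may replace $U$ by $U^{\omega_L}$ in the claim. Now $U^{\omega_L}(t,y)=U^\omega(t+T(x,\frac12),x+y)$, and \eqref{stab1} follows by bounded convergence.

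\step{Second step: Position and width.}

We have seen that $\Pi=0$. By \eqref{limen}, $\cE_L(L)=o(L)$. Since also $\E\chi_\eps^2=o(L)$, estimate \eqref{position} gives the second part of \eqref{stab2}.

Going back to \eqref{energy} and \eqref{UI}, we now find that $\mean{G_\eps(x,u)}\to\E\int G_0(0,U(t,0))\,dt$. Thus nothing was lost in Fatou's lemma, that is,
\[
\lim_{A\to\infty}\limsup_{L\to\infty}\mean{\one_{O_A}G_\eps(x,u)}=0 .
\]
As $G_\eps\ge\gamma w/2$, the same holds with $w$ in place of $G_\eps$. Hence $\mean w\to\E W(0)$, which is the first part of \eqref{stab2}.

\appendix

\section{A div-curl lemma at the parabolic scale}\label{app:dc}

We prove Lemma \ref{lem:dc}. Put $a=[J]$ and $\zeta=[\na Z]$. We use the variables $x=(\ell^2X_1,\ell X')$, with $X\in\square:=(-1,1)^N$ and $\ell\to\infty$. For an integrable stationary field $f$ and a test function $\psi$, the mean ergodic theorem gives
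\begin{equation}\label{erg}
\int\bar f(x)\psi(X)\,dX\to[f]\int\psi\quad\text{in }L^1.
\end{equation}
This remains true if $\psi$ depends boundedly and continuously on $\zeta$, as one sees by approximating $\zeta$ by simple functions.

Since $K/w$ is integrable, cut-off functions in $\la$ with derivatives $O(1/w)$ show that integrating by parts in $\la$ against a bounded function produces no boundary term. In particular $\p_1\bar Z=\dv\bar J$, and \eqref{erg} gives $\zeta_1=0$.

\step{First step: Sublinearity.}

Let $Y(X,\la):=(Z(x,\la)-c_\ell)/\ell$, where $c_\ell$ is chosen so that $H:=\bar Y-\zeta\cdot X$ has mean zero on $\square$. We claim that
\begin{equation}\label{sublin}
\E\int_\square\int_0^1|Y-\zeta\cdot X|\,d\la\,dX\to0 .
\end{equation}
As $Y-\bar Y=O(1/\ell)$ in $L^1$, only $H$ has to be considered. We have
\[
\na_{X'}H=\na_{x'}\bar Z-\zeta',\qquad\p_{X_1}\big(H-\ell^{-1}\bar J_1\big)=\dv_{X'}\bar J' .
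\]
Mollify $H$ at scale $\delta$ in $X'$. By the first identity, the error in $L^1$ is $O(\delta)$. Then mollify at scale $\delta^2$ in $X_1$, and call the result $H_\delta$. By the second identity, the new error is $O(\delta^2\delta^{-1}+\ell^{-1})$. For fixed $\delta$, both identities and \eqref{erg} show that $\na_XH_\delta\to0$ in $L^1$. The Poincar\'e inequality gives $\limsup_\ell\E\int_\square|H|\le C\delta$, and \eqref{sublin} follows.

\step{Second step: A test function with linear growth.}

Let $\beta(y)=\sqrt{1+y^2}$ and $0\le\psi\in C_c^\infty(\square)$, $\psi\not\equiv0$. Testing the equation against $\ell\beta'(Y)\psi(X)$, we obtain
\[
\iint\beta''(Y)\,Q\,\psi=\iint\Big(\beta(Y)\p_{X_1}\psi-\beta'(Y)\big(J'\cdot\na_{X'}\psi+\ell^{-1}J_1\p_{X_1}\psi\big)\Big),
\]
where the integrals are in $(X,\la)$. When $Q\ge0$, the cut-off in $\la$ is removed by monotone convergence.

The functions $\beta'$ and $\beta''$ are bounded and Lipschitz, and the distributions of $J$ and $Q$ do not depend on $\ell$. By \eqref{sublin}, we may replace $Y$ by $\zeta\cdot X$ on the right, up to an error which tends to $0$ in $L^1$. By \eqref{erg} and $\zeta_1=0$, the right-hand side then converges to
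\[
-\int\beta'(\zeta\cdot X)\,a'\cdot\na_{X'}\psi=(a\cdot\zeta)\int\beta''(\zeta\cdot X)\psi .
\]
If $Q$ is integrable, the left-hand side converges in the same way to $[Q]\int\beta''(\zeta\cdot X)\psi$, and $[Q]=a\cdot\zeta$. If $Q\ge0$, we bound it from below by $\min(Q,A)$, which gives $[\min(Q,A)]\le a\cdot\zeta$, and we let $A\to\infty$. \qed

\section{The reference front}\label{app:ref}

We prove Lemma \ref{lem:ref}. By \eqref{RH}, the left-hand side of the identity in \eqref{decomp} equals $g+wa_\eps$, where
\[
a_\eps:=\frac{M-\la\phi-\E(M-\la\phi)}w-\na\chi_\eps\cdot\frac{F^\circ}w
\]
is centered and smooth up to $\la=0,1$. We look for $\Psi_\eps$ with $|a_\eps-\dv\Psi_\eps|\le\gamma/2$, and then set $G_\eps:=g+w(a_\eps-\dv\Psi_\eps)$.

In the Diophantine case, Fourier series show that $\chi_\eps$ converges in $C^\infty(\mathbb T^d)$. We take $\Psi_\eps=\na\Delta^{-1}a_\eps$ and a constant $\Lambda$. In the rest of the proof $M$ has a finite range of dependence, and $\|\cdot\|_p$ is the norm of $L^p(\PP)$, for any $p\in(N,\infty)$.

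\step{First step: Bounds on $\chi_\eps$.}

If $v$ is a bounded centered field with finite range of dependence, then $\|\int\mathcal Kv\|_p\le C_p\|\mathcal K\|_{L^2}$. Indeed, the unit cubes split into finitely many independent families, to which Hoeffding's inequality applies. By Plancherel's identity and integration in $k_1$, for $s\ge1/2$,
\[
\|e^{s\Delta}\na\chi_\eps\|_p^2\le C_p\int\frac{|k|^2e^{-2s|k|^2}}{k_1^2+|k|^4}\,dk\le C_p\,s^{-(N-1)/2}\le C_p\,s^{-1/2}.
\]
By dominated convergence, $e^{s\Delta}\na\chi_\eps$ also converges in $L^p$ as $\eps\to0$. Now
\[
\chi_\eps=\int_0^1e^{-\eps s}P_s(\phi-\E\phi)\,ds+e^{-\eps}P_1\chi_\eps .
\]
Hence $\na\chi_\eps$ and all its derivatives converge in $L^p$, which defines $\chi_0$. The same formula gives
\[
\eps\E\chi_\eps^2\le C\eps+C\eps\int_{\R^{N-1}}\frac{e^{-2|k'|^2}}{\eps+|k'|^2}\,dk'\le C\sqrt\eps .
\]

Write $|v|_*:=\sup_y|v(y)|/(1+|y|)$. For stationary $v$, summing over cubes gives $\||v|_*\|_p\le C\|\sup_{B_1}|v|\|_p$. By Sobolev's inequality, $|\na\chi_\eps-\na\chi_0|_*\to0$ in $L^p$.

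We also have $\na\chi_\eps=\na\chi_0-\eps\cR_\eps\na\chi_0$. On stationary fields, $P_s$ is a semigroup of positive contractions of $L^1$ and $L^\infty$. So the maximal ergodic theorem \cite[Section VIII.7]{DS} gives $\|\sup_\eps\eps\cR_\eps|v|\|_p\le C_p\|v\|_p$. Suprema over $\la$ are controlled by the norm of $W^{1,1}(0,1)$. We conclude that
\begin{equation}\label{abound}
\Big\|\sup_{\eps,\la}\big(|a_\eps|_*+|\p_\la a_\eps|_*\big)\Big\|_p\le C_p,\qquad
\Big\|\sup_{\eps,\la}|e^{r^2\Delta}a_\eps|\Big\|_p\le C_p\,r^{-1/2}\quad(r\ge1).
\end{equation}

\step{Second step: Averaging at a random scale.}

Call a pair $(y,r)\in\R^N\times[2,\infty)$ bad if
\[
\sup_{\eps,\la}\big(|e^{r^2\Delta}a_\eps|+2r|\na e^{r^2\Delta}a_\eps|\big)(y)>\gamma/2 .
\]
Let $\ell(x)$ be the larger of $2$ and the supremum of $r-|x-y|$ over bad pairs. If $\ell(0)>A\ge2$, there is a bad pair with $r>A$ and $|y|<r$. For $2^{j+1}\le r\le2^{j+2}$ and $|y|<r$, the displayed quantity is bounded by a constant times one fixed Gaussian average of $\sup_{\eps,\la}|e^{4^j\Delta}a_\eps|$. By \eqref{abound}, $\PP(\ell(0)>A)\le C_pA^{-p/2}$.

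Thus $\ell$ is stationary and $1$-Lipschitz, and has all moments. The pair $(x,r)$ is not bad for $r>\ell(x)$, nor, by continuity, for $r=\ell(x)$. Define
\[
\Psi_\eps(x,\la):=-\int_0^{\ell(x)^2}\na e^{s\Delta}a_\eps(x,\la)\,ds .
\]
Almost everywhere, and hence almost surely at each given point,
\[
a_\eps-\dv\Psi_\eps=\big(e^{r^2\Delta}a_\eps+2r\,\na\ell\cdot\na e^{r^2\Delta}a_\eps\big)\Big|_{r=\ell(x)},
\]
and this is at most $\gamma/2$ in modulus.

Both $\Psi_\eps$ and $a_\eps-\dv\Psi_\eps$ depend linearly on $a_\eps$. On $B_1$ they are bounded by $C\ell(0)^2|a_\eps|_*$, and the same is true after differentiation in $\la$. This gives the convergence statements. By \eqref{abound}, it also shows that the supremum over $B_1$ of
\[
\Lambda_0:=1+\sup_{\eps,\la}\big(|\na\chi_\eps|+|\Psi_\eps|+|\p_\la\Psi_\eps|\big)
\]
has all moments. By the argument used for \eqref{major}, so does $\Lambda(x):=\sup_y(\Lambda_0(y)-|x-y|)$. \qed

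\end{document}
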